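\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Subsequence Sums of Prescribed Length]{Periodicity of Subsequence Sums and a Linear Bound for Generalized Erd\H{o}s-Ginzburg-Ziv Constants of Arbitrary Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B30, 20K01, 13A50}
\keywords{Zero-Sum, Erd\H{o}s-Ginzburg-Ziv, Davenport Constant, Subsequence Sum, Polynomial Method}

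\begin{abstract}
Let $G$ be a finite abelian group of exponent $n$ and rank $r$, and let $\mathsf s_{kn}(G)$ be the least length that forces a sequence over $G$ to have a zero-sum subsequence with exactly $kn$ terms. Gao, Han, Peng and Sun, following Kubertin, conjectured that $\mathsf s_{kn}(G)=kn+\mathsf D(G)-1$ as soon as $kn$ reaches the Davenport Constant $\mathsf D(G)$. Progress has come mainly from theorems of Chevalley-Warning type, which apply to $p$-groups. We prove, with no restriction on $n$ or $r$, that
$$\mathsf s_{kn}(G)\leq (k+1000r)n\quad\mbox{ for every $k\geq 1000r$}.$$
For all the groups $C_n^r$, this gives both the conjectured range of $k$ and the conjectured value of $\mathsf s_{kn}-kn$ up to an absolute constant factor. The bound follows from a periodicity theorem: if $S$ is a sequence over $G$ and $K\leq m\leq |S|-K$, where $K=1000rn$, then every sum of a subsequence whose length is congruent to $m$ modulo $n$ is a sum of exactly $m$ terms. For every finite abelian group, we determine the least admissible $K$ up to a factor $O(\log 2r)$, in terms of the length needed to force one nontrivial zero-sum subsequence of length divisible by $n$. As a further consequence, quotients of projective spaces by $G$ are projectively normal in every degree $kn$ with $k\geq 1000r$.
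\end{abstract}

\maketitle

\section{Introduction and Notation}

\subsection{Basic Notation}
We write $\N$ for the positive integers, $[a,b]$ for the set of integers between $a$ and $b$ inclusive, and $C_n$ for a cyclic group of order $n$. Throughout, $G$ is a nontrivial finite abelian group, say
$$G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\mbox{ with }\quad 1<n_1\mid\ldots\mid n_r=n.$$
The $n_i$ are its \emph{invariant factors}, $r$ is its \emph{rank}, and $n$ is its \emph{exponent}.

A \emph{sequence} $S=g_1\bdot\ldots\bdot g_\ell$ over an abelian group is a finite list of elements, with repetition allowed, and $|S|=\ell$ is its length. Subsequences are specified by sets of indices $I\subseteq[1,\ell]$, and we put $\sigma(I)=\sum_{i\in I}g_i$. The subsequence is \emph{zero-sum} when $\sigma(I)=0$. For $X\subseteq \Z$, let
$$\Sigma_X(S)=\{\sigma(I):\; I\subseteq [1,\ell],\;|I|\in X\}.$$
We shorten $\Sigma_{\{m\}}(S)$ to $\Sigma_m(S)$. Note that $\Sigma_\Z(S)$ is the set of all subsequence sums, the empty sum included.

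For $X\subseteq \N$, the constant $\mathsf s_X(G)$ is the least $\ell$ for which $0\in \Sigma_X(S)$ whenever $S$ is a sequence over $G$ with $|S|\geq \ell$, and again $\mathsf s_m(G)=\mathsf s_{\{m\}}(G)$. The \emph{Davenport Constant} is $\mathsf D(G)=\mathsf s_\N(G)$. With $\mathsf D^*(G)=1+\sum_{i=1}^r(n_i-1)$, one has
\begin{equation}\label{eq-basic}
\mathsf D^*(G)\leq \mathsf D(G)\leq \mathsf s_{n\N}(G)\leq \mathsf D(G\oplus C_n),
\end{equation}
the last inequality coming from replacing each term $g$ by $(g,1)$. See \cite{GGS} for more on $\mathsf s_{n\N}(G)$.

\subsection{Introduction}
How long must a sequence be in order to contain a zero-sum subsequence of a given length? The Erd\H{o}s-Ginzburg-Ziv Theorem \cite{EGZ}, which says that $\mathsf s_n(C_n)=2n-1$, is the first answer. In general the given length has to be a multiple $kn$ of the exponent. Appending $kn-1$ zeros to a longest sequence with no nontrivial zero-sum subsequence shows that $\mathsf s_{kn}(G)\geq kn+\mathsf D(G)-1$, and Gao \cite{Gao} proved that this example is eventually extremal.

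\begin{theorem}[Gao (1996)]\label{thm-gao}
If $kn\geq |G|$, then $\mathsf s_{kn}(G)=kn+\mathsf D(G)-1$.
\end{theorem}

The formula fails when $kn<\mathsf D(G)$ \cite{GT}. Gao, Han, Peng and Sun \cite{GHPS}, extending a conjecture of Kubertin \cite{Kub}, proposed that it holds in all the remaining cases:
\begin{equation}\label{eq-conj}
\mathsf s_{kn}(G)=kn+\mathsf D(G)-1\quad\mbox{ whenever $kn\geq \mathsf D(G)$}.
\end{equation}

Most of what is known about \eqref{eq-conj} concerns $p$-groups. Write $d=\lceil \mathsf D(G)/n\rceil$. For a $p$-group, He \cite{He} proved $\mathsf s_{kn}(G)\leq kn+O(\mathsf D(G))$ for $k\geq d$, provided $p$ is larger than about $\frac72d$. Grynkiewicz \cite{Gry} used a generalization of the Chevalley-Warning and Ax-Katz Theorems to obtain the exact formula for $k>\frac{d(d-1)}2$ and $p>d(d-1)$. The conjecture is also known for $C_2^r$ \cite{Sid}, and Zhang and Zhang \cite{ZZ} recently completed the case $C_q^3$ with $q$ a prime power.

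When $n$ has several prime divisors, there is no single characteristic in which to work. The usual remedy is to extract zero-sum blocks in a quotient, and this is costly in high rank. It gives He's bound $\mathsf s_{kn}(C_n^r)\leq 9kn$, which requires the prime factors of $n$ and the number $k$ to be large \cite{He}. It also gives the bound of Han and Zhang \cite{HZ},
$$\mathsf s_{kn}(C_n^r)\leq (k+r)n+c_r\frac{n}{\log n}\quad\mbox{ for suitable $k$}.$$
This is asymptotically sharp for fixed $r$, but $c_r$ comes from the theorem of Alon and Dubiner \cite{AD} and has size $(cr\log r)^r$. Composite exponents really do behave differently: Gao, Geroldinger, Wang and Zeng \cite{GGWZ} have shown that $\mathsf D(C_n^r)>\mathsf D^*(C_n^r)$ for all large $r$ whenever $n$ is not a prime power.

Our first result is linear in the rank and holds for every exponent.

\begin{theorem}\label{thm-linear}
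Let $G$ be a finite abelian group of exponent $n\geq 2$ and rank $r$. If $S$ is a sequence over $G$ and $1000rn\leq m\leq |S|-1000rn$, then
$$\Sigma_m(S)=\Sigma_{m+n\Z}(S).$$
In particular,
$$\mathsf s_{kn}(G)\leq (k+1000r)n\quad\mbox{ for every $k\geq 1000r$}.$$
\end{theorem}

Since $\mathsf D(C_n^r)>\frac12rn$, this proves \eqref{eq-conj} for every $C_n^r$ up to an absolute constant factor, both in the range of $k$ and in the excess $\mathsf s_{kn}-kn$. We stress that we do not prove the exact formula \eqref{eq-conj}. No attempt has been made to optimize the constant.

The first assertion of Theorem \ref{thm-linear} concerns all subsequence sums, not only zero. To describe its true range for a general group, let $\mathsf K(G)$ be the least integer $K\geq 0$ such that
$$\Sigma_m(S)=\Sigma_{m+n\Z}(S)\quad\mbox{ for all sequences $S$ over $G$ and all $m\in[K,|S|-K]$}.$$
The empty subsequence shows that $0\in \Sigma_{n\Z}(S)$, so
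\begin{equation}\label{eq-K-to-s}
\mathsf s_{kn}(G)\leq kn+\mathsf K(G)\quad\mbox{ whenever $kn\geq \mathsf K(G)$}.
\end{equation}
Let $Q=\{n_1,\ldots,n_r\}$ be the set of distinct invariant factors. For $q\in Q$, let $r_q$ be the number of $i\in[1,r]$ with $n_i\geq q$, and define
$$\mathsf B(G)=\Big(\sum_{q\in Q}\sqrt{q\,r_q}\Big)^2.$$
For instance, $\mathsf B(C_n^r)=rn$.

\begin{theorem}\label{thm-general}
Let $G$ be a finite abelian group of exponent $n\geq 2$ and rank $r$. Then
$$\frac13\,\mathsf s_{n\N}(G)\leq \mathsf K(G)\leq 7\,\mathsf s_{n\N}(G)+900\,\mathsf B(G),$$
and
$$\mathsf B(G)\leq \min\big\{4|Q|,\;96\log_2(2r)\big\}\,\mathsf D^*(G).$$
\end{theorem}

By \eqref{eq-basic}, it follows that $\mathsf K(G)$ and $\mathsf s_{n\N}(G)$ agree up to a factor $O(\log 2r)$ for all groups, and up to a constant factor when the number of distinct invariant factors is bounded. Thus little more than the length needed to force \emph{one} nontrivial zero-sum subsequence of length divisible by $n$ already forces \emph{all} such lengths away from the two ends. We do not know whether the logarithm can be removed.

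The main tool is the following statement, which lets us change the length of a subsequence by exactly $n$ while keeping its sum.

\begin{theorem}[Exchange Theorem]\label{thm-exchange}
Let $G$ be a finite abelian group of exponent $n\geq 2$, and let $S=g_1\bdot\ldots\bdot g_\ell$ be a sequence over $G$ with $\ell\geq 220\,\mathsf B(G)$. Then there are disjoint sets $P,\,P'\subseteq [1,\ell]$ with
$$\sigma(P')=\sigma(P)\quad\mbox{ and }\quad |P'|=|P|+n.$$
\end{theorem}

To prove it, we filter $G\oplus\Z$ by subgroups whose successive quotients are elementary abelian. One quotient at a time, we build a probability measure on the subsequence sums that is largely invariant under all unused terms. Terms are chosen greedily to enlarge the set of sums, an idea going back to Erd\H{o}s and Heilbronn \cite{EH} and also central in \cite{AD}. However, we measure the growth of a set through the powers of the augmentation ideal, whose nilpotency underlies Olson's determination of $\mathsf D(G)$ for $p$-groups \cite{Olson}. Each quotient is treated in its own characteristic. Only a real-valued measure is handed on to the next one, and this is what allows different primes to be combined. To pass from Theorem \ref{thm-exchange} to Theorem \ref{thm-general}, we use the Sauer-Shelah Lemma to find a representation of a given element on which the exchange can be carried out.

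Our final application is to invariant theory. Kannan, Pattanayak and Sardar \cite{KPS} deduced the case $N=|G|$ of part (ii) below from the Erd\H{o}s-Ginzburg-Ziv Theorem.

\begin{corollary}\label{cor-normal}
Let $G$ be a finite abelian group of exponent $n\geq 2$ and rank $r$, and let $N\geq \mathsf K(G)$ be a multiple of $n$. For example, $N$ may be any multiple of $n$ with $N\geq 1000rn$.
\begin{enumerate}[(i)]
\item For each $t\in\N$, every zero-sum sequence over $G$ of length $tN$ can be partitioned into $t$ zero-sum subsequences of length $N$.
\item For every finite dimensional complex representation $E$ of $G$, the algebra $\bigoplus_{t\geq 0}\mathbb C[E]^G_{tN}$ is generated by the invariants of degree $N$. That is, $\mathbb P(E)/G$ is projectively normal in degree $N$.
\end{enumerate}
\end{corollary}

Part (i) is false for $N<\mathsf D(G)$, as one sees by padding a minimal zero-sum sequence of length $\mathsf D(G)$ with zeros. So for $C_n^r$ the range is again best possible up to an absolute constant factor.

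\subsection{Additional Notation}
A real-valued function $F$ on the finite subsets of some set is \emph{monotone} if $F(Y)\leq F(Y')$ whenever $Y\subseteq Y'$. It is \emph{supermodular} if
$$F(Y)+F(Y')\leq F(Y\cap Y')+F(Y\cup Y')\quad\mbox{ for all $Y$ and $Y'$}.$$
For a subset $Y$ and an element $v$ of an abelian group, we let
$$Y^v=\{y\in Y:\; y+\la v\ra\subseteq Y\}.$$
Elements of a quotient group $\Gamma/V$ are regarded as cosets, so that $B\cap y$ makes sense for $B\subseteq\Gamma$ and $y\in \Gamma/V$.

A \emph{measure} on a finite abelian group is a nonnegative real function $\mu$. Its \emph{mass} is the sum of its values, and $\supp(\mu)$ is the set on which it is positive. For an element $g$ of the group, put
$$\inv_g(\mu)=\sum_y\min_{k\in \Z}\mu(y+kg).$$
This is the largest mass of a measure $\lambda\leq \mu$ that is invariant under translation by $g$. We use the same notation when $\mu$ lives on a quotient of the group containing $g$.

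\section{Proof of the Exchange Theorem}\label{sec-exchange}

We start with the function that will replace cardinality. Its important feature is part (iii) below. For cardinality, the factor $2$ there would have to be $p-1$.

\begin{lemma}\label{lem-F}
Let $p$ be prime and let $V\cong C_p^\rho$. There is a function $F$ on the subsets of $V$ with the following properties.
\begin{enumerate}[(i)]
\item $F(\emptyset)=0$, and $1\leq F(Y)\leq 2^{p\rho+1}$ for every nonempty $Y\subseteq V$.
\item $F$ is monotone, supermodular and invariant under translation.
\item For all $Y\subseteq V$ and $v\in V$,
$$F(Y)-F(Y^v)\leq 2\Big(F(Y)-F\big(Y\cap(Y-v)\big)\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Fp[V]$ be the group algebra, with basis $\{X^v:\;v\in V\}$, and let $J$ be the ideal generated by all the elements $X^v-1$. For $k\geq 0$, let $U_k(Y)$ be the subspace of those elements of $J^k$ whose support lies in $Y$, where $J^0=\Fp[V]$. Define
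$$F(Y)=\sum_{k\geq 0}2^k\dim U_k(Y).$$
We have $\Fp[V]\cong\Fp[z_1,\ldots,z_\rho]/(z_1^p,\ldots,z_\rho^p)$, with $J$ corresponding to $(z_1,\ldots,z_\rho)$. So the sum is finite, and $h_i=\dim J^i/J^{i+1}$ is the coefficient of $z^i$ in $(1+z+\ldots+z^{p-1})^\rho$. Hence
$$|Y|=\dim U_0(Y)\leq F(Y)\leq F(V)=\sum_{i\geq 0}(2^{i+1}-1)h_i\leq 2(2^p-1)^\rho,$$
which gives (i). Monotonicity is clear, and translation invariance holds because $J^k$ is an ideal. Supermodularity follows from
$$U_k(Y\cap Y')=U_k(Y)\cap U_k(Y')\quad\mbox{ and }\quad U_k(Y\cup Y')\supseteq U_k(Y)+U_k(Y').$$

For (iii), put $Y'=Y\cap (Y-v)$ and $c_k=\dim U_k(Y)/U_k(Y')$. Let $\Delta$ denote multiplication by $X^v-1$. Both $Y'$ and $Y'+v$ lie in $Y$, so
\begin{equation}\label{eq-Delta}
\Delta\big(U_k(Y')\big)\subseteq U_{k+1}(Y).
\end{equation}
Fix $k$, and for $i\in[0,p]$ let
$$U_{k,i}=\{u\in U_k(Y):\;\Delta^ju\in U_{k+j}(Y')\mbox{ for all $j\in[0,i-1]$}\},$$
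so that $U_{k,0}=U_k(Y)$. By \eqref{eq-Delta}, the map $\Delta^i$ sends $U_{k,i}$ into $U_{k+i}(Y)$. For $i<p$, the space $U_{k,i+1}$ is the kernel of the induced map $U_{k,i}\to U_{k+i}(Y)/U_{k+i}(Y')$. Therefore $U_{k,p}$ has codimension at most $c_k+\ldots+c_{k+p-1}$ in $U_k(Y)$.

If $u\in U_{k,p}$, then $u,\Delta u,\ldots,\Delta^{p-1}u$ are all supported in $Y$, and hence so is $X^{jv}u=(1+\Delta)^ju$ for every $j\in[0,p-1]$. This means that $u$ is supported in $Y^v$. Thus $U_{k,p}\subseteq U_k(Y^v)$, and
$$F(Y)-F(Y^v)\leq \sum_{k\geq 0}2^k\sum_{i\geq 0}c_{k+i}\leq 2\sum_{k\geq 0}2^kc_k=2\big(F(Y)-F(Y')\big),$$
as required.
\end{proof}

Next we distribute the quantity $F(Y)$ over the points of $Y$. The construction is the Shapley value of a convex game \cite{Shapley}, and its monotonicity is a standard fact \cite{Sprumont}.

\begin{lemma}\label{lem-w}
In the setting of Lemma \ref{lem-F}, each $Y\subseteq V$ supports a measure $w_Y$ of mass $F(Y)$, in such a way that $w_Y\leq w_{Y'}$ whenever $Y\subseteq Y'$, and $w_{Y+v}(x+v)=w_Y(x)$ for all $x,\,v\in V$.
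\end{lemma}

\begin{proof}
Put $w_Y(x)=0$ for $x\notin Y$. For $x\in Y$, let $w_Y(x)$ be the average, over all linear orders $\prec$ on $V$, of
$$F\big(\{y\in Y:\;y\preceq x\}\big)-F\big(\{y\in Y:\;y\prec x\}\big).$$
For a fixed order, these differences are nonnegative and their sum over $x\in Y$ is $F(Y)$. By supermodularity, none of them decreases when $Y$ is enlarged. Finally, translations preserve $F$ and permute the linear orders.
\end{proof}

If $V$ is a subgroup of a larger abelian group $\Gamma$, we define $F(Y)$ and $w_Y$ for a subset $Y$ of any $V$-coset by translating $Y$ into $V$. The result does not depend on the translation used, and the lemmas above remain valid within each coset.

The following lemma says that if consecutive sets in a list have a small union, then little is lost by intersecting all of them.

\begin{lemma}\label{lem-chain}
Let $F$ be nonnegative, monotone and supermodular. Let $Y_0,Y_1,\ldots$ be sets with $0<F(Y_k)\leq M$ for all $k$, and put $Z_k=Y_0\cap\ldots\cap Y_k$. Then
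$$F(Z_{k-1})-F(Z_k)\leq M\log_2\frac{F(Y_{k-1}\cup Y_k)}{F(Y_k)}\quad\mbox{ for every $k\geq 1$}.$$
\end{lemma}

\begin{proof}
Call the logarithm $\delta$, so $\delta\geq 0$. Supermodularity, applied to $Z_{k-1}$ and $Y_k$, gives
$$F(Z_{k-1})-F(Z_k)\leq F(Z_{k-1}\cup Y_k)-F(Y_k)\leq F(Y_{k-1}\cup Y_k)-F(Y_k)\leq M(2^\delta-1).$$
The left-hand side is also at most $M$, and $\min\{1,2^\delta-1\}\leq\delta$ for all $\delta\geq 0$.
\end{proof}

We now come to the central step. It lifts a measure through one elementary abelian quotient, using few terms and losing little invariance.

\begin{proposition}\label{prop-lift}
Let $\Gamma$ be a finite abelian group with a subgroup $V\cong C_p^\rho$, where $p$ is prime. Let $S$ be a sequence over $\Gamma$ each of whose terms has order exactly $m$ modulo $V$. Let $A\subseteq \Gamma$, let $\mu$ be a probability measure on $\Gamma/V$ supported on the image of $A$, and let $\varepsilon>0$. Then there are a subsequence $W$ of $S$ with
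$$|W|\leq \frac{3m(p\rho+1)}{\varepsilon}$$
and a probability measure $\nu$ on $\Gamma$ supported on $A+\Sigma_\Z(W)$ such that
$$\inv_g(\nu)\geq \inv_g(\mu)-\varepsilon\quad\mbox{ for every term $g$ of $S$ outside $W$}.$$
\end{proposition}

\begin{proof}
For $A\subseteq B\subseteq \Gamma$, define
$$\Psi(B)=\sum_{y\in\supp(\mu)}\mu(y)\log_2F(B\cap y).$$
All the sets $B\cap y$ in this sum are nonempty, so $0\leq \Psi(B)\leq p\rho+1$ by Lemma \ref{lem-F}(i). Let $\eta=\varepsilon/(3m)$. Begin with $B=A$ and $W$ empty. As long as some term $g$ outside $W$ satisfies $\Psi(B\cup (B+g))>\Psi(B)+\eta$, add this term to $W$ and replace $B$ by $B\cup(B+g)$. The process stops with $|W|\leq (p\rho+1)/\eta$ and $B=A+\Sigma_\Z(W)$. For this final set $B$, let
$$\nu=\sum_{y\in \supp(\mu)}\frac{\mu(y)}{F(B\cap y)}\,w_{B\cap y}.$$
This is a probability measure supported on $B$.

Fix a term $g$ outside $W$, let $B'=B\cup(B+g)$, and put
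$$\delta(y)=\log_2\frac{F(B'\cap y)}{F(B\cap y)}\geq 0\quad\mbox{ for $y\in\supp(\mu)$}.$$
Let $O$ range over the orbits of translation by $g$ on $\Gamma/V$ that are contained in $\supp(\mu)$. Each has $m$ elements. Write $\mu_O=\min_{y\in O}\mu(y)$ and $\delta_O=\sum_{y\in O}\delta(y)$. From the definition of $\inv_g$ and the stopping rule,
\begin{equation}\label{eq-orbits}
\sum_Om\mu_O=\inv_g(\mu)\quad\mbox{ and }\quad \sum_O\mu_O\delta_O\leq\Psi(B')-\Psi(B)\leq \eta.
\end{equation}

Consider one such orbit $O$. Choose $y_0\in O$ for which $M=F(B\cap y_0)$ is largest, and set
$$y_k=y_0+kg\quad\mbox{ and }\quad Y_k=(B\cap y_k)-kg\subseteq y_0,\quad\mbox{ for $k\geq 0$}.$$
Then $0<F(Y_k)\leq M$, and $Y_{k-1}\cup Y_k=(B'\cap y_k)-kg$ for $k\geq 1$. With $Z_k=Y_0\cap\ldots\cap Y_k$, Lemma \ref{lem-chain} therefore gives
\begin{equation}\label{eq-step}
F(Z_{k-1})-F(Z_k)\leq M\delta(y_k)\quad\mbox{ for every $k\geq 1$}.
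\end{equation}
Let $v=mg\in V$ and $Z=Z_{m-1}$. Since $Y_{k+m}=Y_k-v$, we have $Z\cap (Z-v)=Z_{2m-1}$. Summing \eqref{eq-step} over $k\in[1,m-1]$, and then over $k\in[m,2m-1]$, we find
$$M-F(Z)\leq M\delta_O\quad\mbox{ and }\quad F(Z)-F\big(Z\cap(Z-v)\big)\leq M\delta_O.$$
Lemma \ref{lem-F}(iii) now shows that
\begin{equation}\label{eq-core}
F(Z^v)\geq M(1-3\delta_O).
\end{equation}
Define
$$\lambda_O=\frac{\mu_O}{M}\sum_{k=0}^{m-1}w_{Z^v+kg}.$$
Because $Z^v+mg=Z^v$, the measure $\lambda_O$ is invariant under translation by $g$. For $k\in[0,m-1]$, we have
$$Z^v+kg\subseteq B\cap y_k,\qquad \mu_O\leq\mu(y_k),\qquad M\geq F(B\cap y_k).$$
As $y_0,\ldots,y_{m-1}$ are distinct cosets, Lemma \ref{lem-w} gives $\lambda_O\leq \nu$. By \eqref{eq-core}, the mass of $\lambda_O$ is at least $m\mu_O(1-3\delta_O)$.

Measures belonging to different orbits have disjoint supports. So $\sum_O\lambda_O\leq \nu$, and \eqref{eq-orbits} yields
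$$\inv_g(\nu)\geq \sum_Om\mu_O(1-3\delta_O)\geq \inv_g(\mu)-3m\eta=\inv_g(\mu)-\varepsilon,$$
which finishes the proof.
\end{proof}

Everything is now in place for Theorem \ref{thm-exchange}.

\begin{proof}[Proof of Theorem \ref{thm-exchange}]
Let $\Gamma=G\oplus \Z$, let $\widetilde S$ be the sequence over $\Gamma$ with terms $(g_i,1)$, and let $e=(0,n)$. Then $n\Gamma=\la e\ra$, and $nh=e$ for every term $h$ of $\widetilde S$. If $\Sigma_\Z(\widetilde S)$ contains both $x$ and $x+e$ for some $x$, we obtain $P$ and $P'$ by taking index sets for these two sums and deleting their common part. So assume, aiming for a contradiction, that
\begin{equation}\label{eq-nopair}
\mbox{no two elements of $\Sigma_\Z(\widetilde S)$ differ by $e$}.
\end{equation}

\smallskip

\textbf{Step 1:} A measure on $\Gamma/n\Gamma$.

Choose integers $1=m_0\mid m_1\mid\ldots\mid m_t=n$ such that each $p_j=m_j/m_{j-1}$ is prime and every invariant factor of $G$ occurs among the $m_j$. For $j\in[1,t]$, let $\rho_j\geq 1$ be the number of $i$ with $m_j\mid n_i$. All the other $n_i$ divide $m_{j-1}$, so
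$$m_{j-1}\Gamma/m_j\Gamma\cong C_{p_j}^{\rho_j+1}.$$
Each term of $\widetilde S$ has order exactly $m_{j-1}$ modulo $m_{j-1}\Gamma$, because its second coordinate is $1$. Put
$$\beta=\sum_{j=1}^t\sqrt{m_j\rho_j}\quad\mbox{ and }\quad\varepsilon_j=\frac{\sqrt{m_j\rho_j}}{2\beta},\quad\mbox{ so that }\quad\sum_{j=1}^t\varepsilon_j=\frac12.$$
If $q$ is the least element of $Q$ with $m_j\leq q$, then $\rho_j=r_q$. The numbers $m_j$ attached in this way to a given $q$, listed in decreasing order, are at most $q,q/2,q/4,\ldots$. Hence $\beta\leq(2+\sqrt2)\sqrt{\mathsf B(G)}$, and $\beta^2\leq 12\,\mathsf B(G)$.

Let $A_0=\{0\}$, and let $\mu_0$ be the probability measure on the trivial group $\Gamma/m_0\Gamma$, so that $\inv_h(\mu_0)=1$ for all $h$. For $j=1,\ldots,t$ in turn, apply Proposition \ref{prop-lift} in the group $\Gamma/m_j\Gamma$, with subgroup $m_{j-1}\Gamma/m_j\Gamma$, to the images of $A_{j-1}$ and of the terms of $\widetilde S$ not yet used, with measure $\mu_{j-1}$ and error $\varepsilon_j$. This selects a subsequence $W_j$ of the unused terms. It also gives a probability measure $\mu_j$ on $\Gamma/m_j\Gamma$ supported on the image of $A_j=A_{j-1}+\Sigma_\Z(W_j)$. We have
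$$|W_j|\leq \frac{3m_{j-1}\big(p_j(\rho_j+1)+1\big)}{\varepsilon_j}\leq\frac{8m_j\rho_j}{\varepsilon_j}=16\beta\sqrt{m_j\rho_j}.$$
Let $W=W_1\bdot\ldots\bdot W_t$ and $\mu=\mu_t$. Then
\begin{equation}\label{eq-W}
|W|\leq16\beta^2\leq 192\,\mathsf B(G),
\end{equation}
the probability measure $\mu$ on $\Gamma/\la e\ra$ is supported on the image of $A_t=\Sigma_\Z(W)$, and
\begin{equation}\label{eq-half}
\inv_h(\mu)\geq\frac12\quad\mbox{ for every term $h$ of $\widetilde S$ outside $W$}.
\end{equation}

\smallskip

\textbf{Step 2:} Growth in the direction of $e$.

For $\Sigma_\Z(W)\subseteq B\subseteq\Sigma_\Z(\widetilde S)$, let
$$\Phi(B)=\sum_{y\in\supp(\mu)}\mu(y)\log_2|B\cap y|.$$
The elements of $B$ have second coordinate in $[0,\ell]$, so $0\leq \Phi(B)\leq\log_2(\ell/n+1)$. Starting from $B=\Sigma_\Z(W)$, adjoin the remaining terms of $\widetilde S$ one at a time. We claim that each step, say from $B$ to $B'=B\cup(B+h)$, increases $\Phi$ by at least $\frac1{2n}$.

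To see this, define $\delta(y)$, the orbits $O$, and the numbers $\mu_O$ and $\delta_O$ as in the proof of Proposition \ref{prop-lift}, with $h$ in place of $g$ and cardinality in place of $F$. Each orbit now has $n$ elements. Given $O$, choose $y_0\in O$ with $M=|B\cap y_0|$ largest, and put
$$Y_k=\big(B\cap(y_0+kh)\big)-kh\quad\mbox{ for $k\geq 0$}.$$
Then $Y_n=Y_0-e$, so $Y_0\cap Y_n=\emptyset$ by \eqref{eq-nopair}. Apply Lemma \ref{lem-chain} to cardinality and sum over $k\in[1,n]$. The result is $M\leq M\delta_O$, that is, $\delta_O\geq 1$. By \eqref{eq-half},
$$\Phi(B')-\Phi(B)\geq\sum_O\mu_O\delta_O\geq\sum_O\mu_O=\frac{\inv_h(\mu)}{n}\geq\frac1{2n},$$
which proves the claim.

It follows that $\ell-|W|\leq 2n\log_2(\ell/n+1)$. Now $\mathsf B(G)\geq n$, so $\ell/n\geq 220$, and $2\log_2(x+1)\leq x/10$ for all real $x\geq 220$. Hence $|W|\geq \frac9{10}\ell\geq198\,\mathsf B(G)$, contradicting \eqref{eq-W}.
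\end{proof}

\section{Applications to Subsequence Sums of Prescribed Length}

To use an exchange $(P,P')$ on a representation of an element of $G$, the representation must contain $P$ and avoid $P'$, or the reverse. We arrange this by showing that there are a great many representations. The following count is known (see \cite{CCQWZ}), and its proof is short enough to repeat.

\begin{lemma}\label{lem-count}
Let $S$ be a sequence over $G$ of length $\ell$ and let $x\in\Sigma_\Z(S)$. Then at least $2^{\ell-\mathsf D(G)+1}$ sets $I\subseteq[1,\ell]$ have $\sigma(I)=x$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell<\mathsf D(G)$ being trivial. Let $\ell\geq\mathsf D(G)$ and $\sigma(I)=x$. If we negate the terms indexed by $I$, the resulting sequence has a zero-sum subsequence, indexed by some $I'\neq\emptyset$. In the original sequence, the symmetric difference of $I$ and $I'$ then has sum $x$. Pick $i\in I'$. There is a representation of $x$ that uses $i$ and another that does not. Apply the induction hypothesis to the other $\ell-1$ terms, once for $x$ and once for $x-g_i$, and add the two counts.
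\end{proof}

A family $\mathcal Z$ of subsets of $[1,T]$ \emph{shatters} a set $X$ if every subset of $X$ has the form $E\cap X$ with $E\in\mathcal Z$. We need the following classical result \cite{Sauer,Shelah}.

\begin{theorem}[Sauer-Shelah Lemma]\label{thm-sauer}
If $\mathcal Z$ is a family of subsets of $[1,T]$ with $|\mathcal Z|>\sum_{i=0}^{R-1}\binom Ti$, then $\mathcal Z$ shatters a set of size $R$.
\end{theorem}

Combining these two facts with the Exchange Theorem, we can move any subsequence sum from one length to the next.

\begin{proposition}\label{prop-move}
Let $R=\lceil 220\,\mathsf B(G)\rceil$, and let $T\geq\max\{4R,\,6\mathsf D(G)\}$ be an integer. If $S$ is a sequence over $G$ and $T\leq m\leq |S|-T$, then
$$\Sigma_m(S)\subseteq\Sigma_{m+n}(S)\cap\Sigma_{m-n}(S).$$
\end{proposition}

\begin{proof}
Write $S=g_1\bdot\ldots\bdot g_\ell$, and let $x=\sigma(I)$ with $|I|=m$. Choose distinct indices $a_1,\ldots,a_T\in I$ and $b_1,\ldots,b_T\notin I$. Let $\mathcal Z$ consist of all $E\subseteq [1,T]$ with $\sum_{i\in E}(g_{b_i}-g_{a_i})=0$. For each $E\in\mathcal Z$, the set
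$$I_E=\big(I\setminus\{a_i:\;i\in E\}\big)\cup\{b_i:\;i\in E\}$$
has $m$ elements and sum $x$. Since $\emptyset\in\mathcal Z$, Lemma \ref{lem-count} gives $|\mathcal Z|\geq 2^{5T/6}$. On the other hand, $R\leq T/4$, so
$$\sum_{i=0}^{R-1}\binom Ti\leq 3^{T/4}\sum_{i=0}^T\binom Ti3^{-i}=\big(4\cdot 3^{-3/4}\big)^T<(1.76)^T<2^{5T/6}.$$
By Theorem \ref{thm-sauer}, the family $\mathcal Z$ shatters some $X\subseteq[1,T]$ with $|X|=R$.

Apply Theorem \ref{thm-exchange} to the terms $g_{a_i}$ with $i\in X$. We obtain disjoint sets $P,\,P'\subseteq\{a_i:\;i\in X\}$ with $\sigma(P)=\sigma(P')$ and $|P'|=|P|+n$. As $X$ is shattered, some $I_E$ with $E\in \mathcal Z$ contains $P$ and is disjoint from $P'$. Replacing $P$ by $P'$ in it shows $x\in\Sigma_{m+n}(S)$. In the same way, some $I_E$ contains $P'$ and is disjoint from $P$, which shows $x\in\Sigma_{m-n}(S)$.
\end{proof}

We can now prove the result for general groups.

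\begin{proof}[Proof of Theorem \ref{thm-general}]
Write $s=\mathsf s_{n\N}(G)$, and recall that $s\geq \mathsf D(G)$.

\smallskip

\textbf{The upper bound.} Let $R=\lceil220\,\mathsf B(G)\rceil$, $T=6s+4R$ and $K=T+s$. Then $K\leq 7s+900\,\mathsf B(G)$. Let $S$ be a sequence of length $\ell$, let $K\leq m\leq \ell-K$, and let $x=\sigma(I)$ with $|I|\equiv m\pmod n$. We must show that $x\in\Sigma_m(S)$.

Any $s$ terms contain a nontrivial zero-sum subsequence whose length is divisible by $n$ and at most $s$. While $|I|<T$, we enlarge $I$ by such a subsequence taken from its complement. This ends with $T\leq |I|<K$. While $|I|>\ell-T$, we remove such a subsequence from $I$. This ends with $\ell-K<|I|\leq\ell-T$. Neither operation changes $\sigma(I)$ or the class of $|I|$ modulo $n$, so we may assume $|I|\in[T,\ell-T]$. Since $m$ also lies in this interval, repeated use of Proposition \ref{prop-move} gives $x\in\Sigma_m(S)$. Thus $\mathsf K(G)\leq K$.

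\smallskip

\textbf{The lower bound.} Let $N$ be the least positive multiple of $n$ with $N\geq \mathsf K(G)$. By \eqref{eq-K-to-s},
$$N+\mathsf D(G)-1\leq \mathsf s_N(G)\leq N+\mathsf K(G).$$
So $\mathsf K(G)\geq \mathsf D(G)-1\geq n-1\geq 1$, and hence $N\leq \mathsf K(G)+n-1\leq 2\,\mathsf K(G)$. Therefore $s\leq \mathsf s_N(G)\leq3\,\mathsf K(G)$.

\smallskip

\textbf{The estimates for $\mathsf B(G)$.} Distinct elements of $Q$ differ by a factor of at least $2$, so
\begin{equation}\label{eq-qr}
\sum_{q\in Q}q\,r_q=\sum_{i=1}^r\;\sum_{q\in Q,\,q\leq n_i}q\leq 2\sum_{i=1}^rn_i\leq4\,\mathsf D^*(G).
\end{equation}
The Cauchy-Schwarz Inequality gives $\mathsf B(G)\leq 4|Q|\,\mathsf D^*(G)$. For the other estimate, split $Q$ into at most $\log_2(2r)$ classes according to the value of $\lfloor\log_2r_q\rfloor$. If $q'$ is the largest element of a class, then $r_q\leq2r_{q'}$ throughout that class. So the sum of $\sqrt{q\,r_q}$ over the class is at most
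$$(2+\sqrt2)\sqrt{2q'r_{q'}}\leq\sqrt{24\,q'r_{q'}}.$$
Applying the Cauchy-Schwarz Inequality over the classes and using \eqref{eq-qr}, we get $\mathsf B(G)\leq 96\log_2(2r)\,\mathsf D^*(G)$.
\end{proof}

To deduce the numerical form in Theorem \ref{thm-linear}, we need a rough auxiliary bound for the Davenport Constant. Its proof is the character covering argument of van Emde Boas and Kruyswijk \cite{vEBK} (see also \cite{AGP}), carried out in characteristic $p$ so that it combines with Olson's argument \cite{Olson}. Singling out the largest prime power divisor of $n$ follows Girard \cite{Girard}.

\begin{lemma}\label{lem-dav}
For all $n\geq 2$ and $t\geq 1$, we have $\mathsf D(C_n^t)\leq 5tn$.
\end{lemma}

\begin{proof}
Let $q$ be the largest prime power dividing $n$, say a power of $p$, and write $n=qm$. Then $p\nmid m$, and $m$ divides $\operatorname{lcm}(1,\ldots,q)$, which is less than $3^q$ \cite{Hanson}. Identify $C_n^t$ with $C_q^t\oplus C_m^t$, and consider a sequence with terms $(a_i,b_i)$ for $i\in[1,5tn]$. Let $\mathbb K$ be an algebraically closed field of characteristic $p$, and choose $m$-th roots of unity $c_i\in\mathbb K$ independently and uniformly at random.

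For each of the $m^t$ characters $\chi:C_m^t\to\mathbb K^\times$, let $N_\chi$ count the indices $i$ with $c_i\chi(b_i)=1$. Markov's Inequality, applied to $2^{-N_\chi}$, gives
$$\Pr(N_\chi\leq tq)\leq 2^{tq}\Big(1-\frac1{2m}\Big)^{5tn}\leq\big(2\exp(-5/2)\big)^{tq}<3^{-tq}<m^{-t}.$$
So the $c_i$ can be chosen with $N_\chi>tq$ for every $\chi$. Consider
$$\Pi=\prod_{i=1}^{5tn}\big(1-c_iX^{(a_i,b_i)}\big)\in\mathbb K[C_q^t\oplus C_m^t]\cong\prod_\chi\mathbb K[C_q^t].$$
In the component indexed by $\chi$, more than $tq$ of the factors lie in the augmentation ideal of $\mathbb K[C_q^t]\cong\mathbb K[z_1,\ldots,z_t]/(z_1^q,\ldots,z_t^q)$. The $(t(q-1)+1)$-st power of this ideal is zero. Hence $\Pi=0$. If the sequence had no nontrivial zero-sum subsequence, the coefficient of $X^0$ in $\Pi$ would be $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
The group $G$ embeds in $C_n^r$ and has the same exponent, so $\mathsf K(G)\leq\mathsf K(C_n^r)$. By \eqref{eq-basic} and Lemma \ref{lem-dav},
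$$\mathsf s_{n\N}(C_n^r)\leq\mathsf D(C_n^{r+1})\leq5(r+1)n\leq10rn.$$
As $\mathsf B(C_n^r)=rn$, Theorem \ref{thm-general} gives $\mathsf K(G)\leq 970rn$. This proves the first assertion, and the second follows from \eqref{eq-K-to-s}.
\end{proof}

It remains to treat the application to invariant theory.

\begin{proof}[Proof of Corollary \ref{cor-normal}]
For (i), use induction on $t$, the case $t=1$ being trivial. If $t\geq 2$, then $tN\geq N+\mathsf K(G)$, so \eqref{eq-K-to-s} provides a zero-sum subsequence of length $N$. Its complement is a zero-sum sequence of length $(t-1)N$.

For (ii), choose coordinates on $E$ on which $G$ acts by characters. The invariants of degree $tN$ are spanned by the monomials of that degree whose characters, listed with multiplicity, form a zero-sum sequence over the character group $\widehat G\cong G$. By (i), each such monomial is a product of $t$ invariant monomials of degree $N$.
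\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, There are infinitely many Carmichael numbers, \emph{Ann. of Math.} 139 (1994), 703--722.

\bibitem{AD} N. Alon and M. Dubiner, A lattice point problem and additive number theory, \emph{Combinatorica} 15 (1995), 301--309.

\bibitem{CCQWZ} G. J. Chang, S.-H. Chen, Y. Qu, G. Wang and H. Zhang, On the number of subsequences with a given sum in a finite abelian group, \emph{Electron. J. Combin.} 18 (2011), Paper 133.

\bibitem{vEBK} P. van Emde Boas and D. Kruyswijk, A combinatorial problem on finite abelian groups III, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

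\bibitem{Gao} W. Gao, A combinatorial problem on finite abelian groups, \emph{J. Number Theory} 58 (1996), 100--103.

\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang and X. Zeng, A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant, arXiv:2611.24775.

\bibitem{GHPS} W. Gao, D. Han, J. Peng and F. Sun, On zero-sum subsequences of length $k\exp(G)$, \emph{J. Combin. Theory Ser. A} 125 (2014), 240--253.

\bibitem{GT} W. Gao and R. Thangadurai, On zero-sum sequences of prescribed length, \emph{Aequationes Math.} 72 (2006), 201--212.

\bibitem{GGS} A. Geroldinger, D. J. Grynkiewicz and W. A. Schmid, Zero-sum problems with congruence conditions, \emph{Acta Math. Hungar.} 131 (2011), 323--345.

\bibitem{Girard} B. Girard, An asymptotically tight bound for the Davenport constant, \emph{J. \'Ec. polytech. Math.} 5 (2018), 605--611.

\bibitem{Gry} D. J. Grynkiewicz, A generalization of the Chevalley-Warning and Ax-Katz theorems with a view towards combinatorial number theory, \emph{Combinatorica} 43 (2023), 1179--1213.

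\bibitem{HZ} D. Han and H. Zhang, On generalized Erd\H{o}s-Ginzburg-Ziv constants of $C_n^r$, arXiv:1809.06548.

\bibitem{Hanson} D. Hanson, On the product of the primes, \emph{Canad. Math. Bull.} 15 (1972), 33--37.

\bibitem{He} X. He, Zero-sum subsequences of length $kq$ over finite abelian $p$-groups, \emph{Discrete Math.} 339 (2016), 399--407.

\bibitem{KPS} S. S. Kannan, S. K. Pattanayak and P. Sardar, Projective normality of finite group quotients, \emph{Proc. Amer. Math. Soc.} 137 (2009), 863--867.

\bibitem{Kub} S. Kubertin, Zero-sums of length $kq$ in $\Z_q^d$, \emph{Acta Arith.} 116 (2005), 145--152.

\bibitem{Olson} J. E. Olson, A combinatorial problem on finite abelian groups I, \emph{J. Number Theory} 1 (1969), 8--10.

\bibitem{Sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shapley} L. S. Shapley, Cores of convex games, \emph{Internat. J. Game Theory} 1 (1971), 11--26.

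\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Sid} A. Sidorenko, On generalized Erd\H{o}s-Ginzburg-Ziv constants for $\Z_2^d$, \emph{J. Combin. Theory Ser. A} 174 (2020), 105254.

\bibitem{Sprumont} Y. Sprumont, Population monotonic allocation schemes for cooperative games with transferable utility, \emph{Games Econom. Behav.} 2 (1990), 378--394.

\bibitem{ZZ} H. Zhang and S. Zhang, Generalized Erd\H{o}s--Ginzburg--Ziv constants for finite abelian groups of rank three, arXiv:2610.21577.

\end{thebibliography}

\end{document}
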